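\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}\usetikzlibrary{cd}
\usepackage{hyperref}

\setlist{leftmargin=*}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{addendum}[equation]{Addendum}
\newtheorem{keylemma}[equation]{Key Lemma}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{main}[equation]{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{facts}[equation]{Facts}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Th}{Th}
\newcommand*{\X}{\mathbf{X}}
\newcommand*{\Y}{\mathbf{Y}}
\newcommand*{\CC}{\mathcal{C}}
\newcommand*{\CF}{\mathcal{F}}
\newcommand*{\CL}{\mathcal{L}}
\newcommand*{\CU}{\mathcal{U}}
\newcommand*{\CW}{\mathcal{W}}
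\newcommand*{\IR}{\mathbb{R}}
\newcommand*{\sma}{\wedge}
\newcommand*{\TO}{\longrightarrow}
\newcommand*{\piiso}{$\underline{\pi}_*$-iso\-mor\-phism}

\title{An explicit formula for the Adams isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a normal subgroup of a finite group~$G$.
Reich and Varisco realized the Adams isomorphism by a strictly natural map from the homotopy $N$-orbits of an orthogonal $G$-spectrum to its derived $N$-fixed points.
We give a short proof of their theorem.
The map is written down as a sum of collapse maps indexed by~$N$.
On each cell, a one-line identity reduces the theorem to the Wirthm\"uller isomorphism, which we prove with the same collapse maps.
The argument also applies to almost good spectra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a finite group acting freely on a finite complex, orbits and fixed points agree after equivariant stabilization.
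This was discovered by Adams~\cite[Theorem~5.4]{Adams}, and Lewis, May, and Steinberger~\cite[Theorem~II.7.1]{LMS} extended it from complexes to spectra.
Their isomorphism lives in the stable homotopy category.
In order to use it inside homotopy colimits, Reich and Varisco~\cite{RV} refined it to a strictly natural map of orthogonal spectra.
In this article we obtain such a map from a closed formula, and we read off from the formula that it is an equivalence.

Here is the setting.
Let $G$ be a finite group and $N$ a normal subgroup.
Write $\CF(N)$ for the family of subgroups of~$G$ that meet $N$ trivially, and $E\CF(N)$ for its universal $G$-CW-complex.
An orthogonal $G$-spectrum~$\X$ is \emph{$N$-free} if the projection $E\CF(N)_+\sma\X\to\X$ is a \piiso.
It is \emph{good} if its structure maps are closed embeddings, and \emph{almost good} if their adjoints are.
For a $G$-universe~$\CU$, the orthogonal $G$-spectrum $Q^{\CU}(\X)$ is given by
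\begin{equation}
\label{eq:Q}
Q^{\CU}(\X)(V)=\colim_{U\subset\CU}\Omega^U\X(U\oplus V),
\end{equation}
where $U$ runs through the finite dimensional subrepresentations.
Orbits and fixed points are always formed levelwise.

\begin{main}[Reich--Varisco]
\label{thm:main}
Let $\CU$ be a complete $G$-universe.
To every orthogonal $G$-spectrum~$\X$ one can assign a map of orthogonal $G/N$-spectra
\[
A\colon E\CF(N)_+\sma_N\X\TO Q^{\CU}(\X)^N
\]
in such a way that:
\begin{enumerate}
\item\label{i:natural}
$A$ is strictly natural in~$\X$;
\item\label{i:iso}
$A$ is a \piiso\ whenever $\X$ is good and $N$-free.
\end{enumerate}
\end{main}

Good spectra are almost good, and it is noted in~\cite[Section~5]{RV} that the proof given there does not extend to the larger class.
The present one does.

\begin{addendum}
\label{add:almost}
Part~\ref{i:iso} holds for all almost good $N$-free spectra.
\end{addendum}

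We realize $E\CF(N)$ inside~$\CU$ and attach to each of its points~$e$ a self-map~$c_e$ of a representation sphere, so that the maps $c_{ne}$ for $n\in N$ have disjoint supports.
If $\sigma$ denotes the structure map of~$\X$, the Adams map is then
\begin{equation}
\label{eq:formula}
A[e,x](u)=\sum_{n\in N}\sigma\bigl(c_{ne}(u)\sma nx\bigr).
\end{equation}
Since $E\CF(N)$ is infinite dimensional, the sphere has to grow with~$e$.
We arrange that $c_e$ is the identity on those summands of~$\CU$ in which $e$ vanishes, and this makes \eqref{eq:formula} strictly compatible with the colimit~\eqref{eq:Q}.
For an induced spectrum, projecting to one wedge summand kills all terms of~\eqref{eq:formula} but one, and the remaining collapse map is homotopic to the identity.
This proves the theorem on a cell.

The construction in~\cite{RV} passes through the group $N\rtimes G$ and a universe for it.
It relies on the functoriality of $Q^{\CU}$ in non-equivariant isometries, on a change of universe theorem, and on a calculus of transfer and coassembly maps.
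None of these is used below, and neither is the fact that $Q^{\CU}(\X)$ is an $\Omega$-spectrum for good~$\X$.
From equivariant stable homotopy theory we take only the definition of the homotopy groups, the suspension isomorphism for~$S^1$, and the exact sequence of a mapping cone.
Main Theorem~\ref{thm:main} is an existence statement, and we do not compare \eqref{eq:formula} with the particular map constructed in~\cite{RV}.

Several ingredients are classical.
That the Adams map is a Pontryagin--Thom transfer goes back to~\cite{Adams}.
The description of transfers by configurations of little cubes is due to Kahn and Priedy~\cite{KP}, and Klein~\cite[Section~3]{Klein} describes the Adams map in this way for finite free $C_2$-complexes.
Our model of $E\CF(N)$ is Milnor's infinite join~\cite{Milnor}.
The plan of reducing, cell by cell, to the Wirthm\"uller isomorphism~\cite{Wirth} is that of \cite{LMS} and~\cite{RV}, and our identity~\eqref{eq:key} is a variant of the computation in~\cite[Section~12]{RV}.
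Our proof of the Wirthm\"uller isomorphism is a version of the external transfer argument in~\cite[Section~3.2]{Global}.
What we add is the strictly compatible family~$c_e$, together with the observation that the whole proof can be carried out on homotopy groups before the colimit~\eqref{eq:Q} is formed.

Other approaches to the Adams isomorphism use parametrized spectra~\cite{Hu,MS}, tensor triangular geometry~\cite{Sanders}, or parametrized higher categories~\cite{CLL}.
They apply in more general contexts, and they produce equivalences in a homotopy category or an $\infty$-category rather than strictly natural maps.
Schwede's lecture notes also treat the Adams isomorphism~\cite[Section~8]{Schwede}; we have not been able to compare our argument with that section.

\subsection*{Structure of the article}
Section~\ref{sec:conventions} lists the standard facts that we use.
The collapse maps are introduced in Section~\ref{sec:collapse} and applied to the Wirthm\"uller isomorphism in Section~\ref{sec:wirth}.
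Part~\ref{i:natural} of Main Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}, and part~\ref{i:iso} and Addendum~\ref{add:almost} in Section~\ref{sec:proof}.

\section{Conventions}
\label{sec:conventions}

Spaces are compactly generated and weak Hausdorff.
Representations are orthogonal and, except for universes, finite dimensional.
For a finite $G$-set~$B$ we write $\IR[B]$ for the representation with orthonormal basis~$B$.

As in~\cite[Section~II.4]{MM}, an orthogonal $G$-spectrum~$\X$ is a continuous $G$-functor from $G$-representations, with the usual Thom spaces $\Th(V,V')$ as morphism spaces, to pointed $G$-spaces.
Its structure maps
\[
\sigma\colon S^U\sma\X(V)\TO\X(U\oplus V)
\]
are $G$-equivariant, associative, and natural in~$V$.
The letters $W$ and~$W'$ always denote $G/N$-representations, also viewed as $G$-representations.
Thus $(\X/N)(W)=\X(W)/N$ and $\X^N(W)=\X(W)^N$.

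Put $Q^U(\X)(V)=\Omega^U\X(U\oplus V)$.
For $U\subseteq U'$ the transition map $Q^U(\X)\to Q^{U'}(\X)$ in~\eqref{eq:Q} is $\Omega^U$ applied to the adjoint of the structure map for the orthogonal complement $U'-U$.
In~\cite{RV} the spectrum $Q^{\CU}(\X)$ is introduced as the coend $\int^V\CL(V,\CU)_+\sma Q^V(\X)$, where $\CL$ denotes spaces of linear isometries.
This agrees with~\eqref{eq:Q} by the Yoneda lemma, since $\CL(V,\CU)=\colim_U\CL(V,U)$.

For $k\geq0$ put $S^{V+k}=S^V\sma S^k$.
For $k<0$ we only use representations of the form $V=V'\oplus\IR^{-k}$, and we put $S^{V+k}=S^{V'}$.
Then
\[
\pi_k^H(\X)=\colim_V\,[S^{V+k},\X(V)]^H,
\]
where $V$ (respectively~$V'$) runs through the finite dimensional subrepresentations of a complete universe.
A \emph{\piiso} is a map inducing isomorphisms on these groups for all integers~$k$ and all subgroups~$H$.

\begin{facts}[Homotopy groups]
\label{facts:pi}
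The following hold for all orthogonal $G$-spectra; see~\cite[Section~3.1]{Global}.
\begin{enumerate}
\item\label{i:classes}
For any $H$-representation~$V$, an $H$-map $f\colon S^{V+k}\to\X(V)$ defines a class $[f]\in\pi_k^H(\X)$ that is independent of the embedding into the universe.
The class is unchanged by $H$-homotopies and by the stabilizations $f\mapsto\sigma\circ(\id_{S^U}\sma f)$.
Any cofinal family of subrepresentations of any complete $H$-universe computes $\pi_k^H(\X)$ in this way.
\item\label{i:les}
Suspension $[f]\mapsto[f\sma\id_{S^1}]$ is an isomorphism $\pi_k^H(\X)\to\pi_{k+1}^H(\X\sma S^1)$.
A map $\X\to\Y$ with mapping cone~$\mathbf{C}$ has a long exact sequence of homotopy groups, whose boundary map is induced by $\mathbf{C}\to\X\sma S^1$ and the inverse of suspension.
\end{enumerate}
\end{facts}

\begin{facts}[Closed embeddings]
\label{facts:clemb}
For the following see~\cite{Strickland} and~\cite[Appendix~A]{Global}.
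\begin{enumerate}
\item\label{i:loops}
The functor $\Omega^U$ preserves closed embeddings, and the adjoint of a closed embedding $S^U\sma P\to P'$ is a closed embedding.
In particular, good spectra are almost good.
\item\label{i:cofib}
Cofibrations are closed embeddings.
Equivariant cofibrations are preserved by smashing with any pointed $G$-space and by passing to $N$-orbits.
\item\label{i:compact}
In a sequence of closed embeddings every term embeds in the colimit, and every map from a compact space to the colimit factors through some term.
Hence $\pi_k^H$ commutes with colimits of sequences of levelwise closed embeddings.
\end{enumerate}
\end{facts}

\section{Collapse maps}
\label{sec:collapse}

The \emph{support} of a pointed map is the set of points that are not sent to the base point.
Suppose that finitely many pointed maps $f_i\colon P\to P'$ have pairwise disjoint supports.
Their \emph{sum} $\sum_if_i\colon P\to P'$ agrees with $f_i$ on the support of~$f_i$ and sends all remaining points to the base point.
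It is continuous, because it agrees with~$f_i$ on the closed set $\bigcap_{j\neq i}f_j^{-1}(*)$, and these sets cover~$P$.
All sums in this article are of this kind.

\begin{construction}[Collapse maps]
\label{constr:c}
Let $V$ be a representation of a finite group~$\Gamma$.
For $v\in V$ define $c_v\colon S^V\to S^V$ by
\[
c_v(u)=
\begin{cases}
\dfrac{u-v}{1-2|v|\,|u-v|}&\text{if $u\in V$ and $2|v|\,|u-v|<1$,}\\[2ex]
\infty&\text{otherwise.}
\end{cases}
\]
The map $(v,u)\mapsto c_v(u)$ is continuous on $V\times S^V$.
This is clear on the open set where the first case applies.
At the other points it holds because
\[
1/|c_v(u)|=\max\bigl\{0,\ 1/|u-v|-2|v|\bigr\}
\]
is a continuous function $V\times S^V\to[0,\infty]$.
The formula shows:
\begin{enumerate}
\item\label{i:equiv}
$\gamma c_v\gamma^{-1}=c_{\gamma v}$ for all $\gamma\in\Gamma$.
\item\label{i:zero}
$c_0=\id$.
Hence the maps $c_{\lambda v}$, $0\leq\lambda\leq1$, form a homotopy from $\id$ to~$c_v$ that is equivariant for the stabilizer of~$v$.
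\item\label{i:disjoint}
If $|v|=1$, the support of~$c_v$ is the open ball of radius~$1/2$ around~$v$.
Hence for $V=\IR[B]$ the maps $c_a$, $a\in B$, have pairwise disjoint supports.
\end{enumerate}
\end{construction}

\section{Wirthm\"uller isomorphism}
\label{sec:wirth}

We state the Wirthm\"uller isomorphism in a form that can be applied directly to both $G$ and~$G/N$.

\begin{lemma}[Wirthm\"uller isomorphism]
\label{lem:wirth}
Let $\Gamma$ be a finite group, $B$ a transitive $\Gamma$-set, and $H$ the stabilizer of a point $b\in B$.
Let $\Y$ be an orthogonal $\Gamma$-spectrum with decompositions $\Y(V)=\bigvee_{a\in B}\Y_a(V)$ that are preserved by the structure maps and satisfy $\gamma\Y_a(V)=\Y_{\gamma a}(V)$.
Write $q_a$ for the projection onto the summand indexed by~$a$.
Then
\[
\pi_k^\Gamma(\Y)\TO\colim_V\,[S^{V+k},\Y_b(V)]^H,\qquad[F]\longmapsto[q_bF],
\]
is bijective, where the colimit is taken over a complete $\Gamma$-universe.
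\end{lemma}

\begin{proof}
Let $V$ be a $\Gamma$-representation and $f\colon S^{V+k}\to\Y_b(V)$ an $H$-map.
For $a=\gamma b$, the map $f_a=\gamma f\gamma^{-1}\colon S^{V+k}\to\Y_a(V)$ depends only on~$a$.
By Construction~\ref{constr:c}\ref{i:disjoint} and~\ref{i:equiv},
\[
\tr(f)=\sum_{a\in B}c_a\sma f_a\colon S^{\IR[B]}\sma S^{V+k}\TO S^{\IR[B]}\sma\Y(V)
\]
is defined and $\Gamma$-equivariant.
The same formula turns $H$-homotopies into $\Gamma$-homotopies.

The map $q_b\circ\sigma\circ\tr(f)=\sigma\circ(c_b\sma f)$ is $H$-homotopic to the stabilization $\sigma\circ(\id\sma f)$ of~$f$.
This proves surjectivity.

If $F\colon S^{V+k}\to\Y(V)$ is a $\Gamma$-map, then $(q_bF)_a=q_aF$.
Therefore
\[
\tr(q_bF)=\Bigl(\bigvee_{a\in B}c_a\sma\id_{\Y_a(V)}\Bigr)\circ(\id\sma F).
\]
Replacing each $c_a$ on the right by~$c_{\lambda a}$ gives a $\Gamma$-homotopy $\tr(q_bF)\simeq\id\sma F$.
Now suppose that $[q_bF]=[q_bF']$.
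After enlarging~$V$, the maps $q_bF$ and~$q_bF'$ are $H$-homotopic.
Then $\id\sma F\simeq\tr(q_bF)\simeq\tr(q_bF')\simeq\id\sma F'$, and so $[F]=[F']$.
\end{proof}

\section{Construction of the Adams map}
\label{sec:construction}

We are free to choose the universe and the model of~$E\CF(N)$.
Indeed, any two complete universes are $G$-isometric, and an isometric isomorphism induces a natural isomorphism of the spectra~\eqref{eq:Q}.
Any two models of~$E\CF(N)$ are $G$-homotopy equivalent, and an equivalence induces a natural $G/N$-homotopy equivalence between the sources of the Adams map.

\begin{construction}[Universe and universal space]
\label{constr:E}
Fix a finite $G$-set~$T$ whose set of isotropy groups is~$\CF(N)$, for example $\coprod_{H\in\CF(N)}G/H$.
Put
\[
U_m=\IR[T]^m\qquad\text{and}\qquad\CU=\bigcup_mU_m,
\]
where $U_m\subset U_{m+1}$ is given by appending a zero.
Since $T$ contains a free orbit, $\CU$ is a complete universe.
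Let
\[
E_m=\bigl\{(\lambda_1a_1,\dots,\lambda_ma_m)\in U_m\bigm|a_i\in T,\ \lambda_i\geq0,\ \max\nolimits_i\lambda_i=1\bigr\}
\]
and $E=\colim_mE_m$.
Note that $E_1=T$.
Rescaling to $\sum_i\lambda_i=1$ identifies $E_m$ with the $m$-fold join of~$T$.
So $E$ is a $G$-CW-complex with finite subcomplexes~$E_m$, and $E^H$ is the infinite join of~$T^H$.
This is contractible if $H\in\CF(N)$ and empty otherwise, so $E$ is a model for~$E\CF(N)$.

From now on, for a point $e=(e_1,\dots,e_m)$ of~$E_m$ the symbol~$c_e$ means
\[
c_e=c_{e_1}\sma\dots\sma c_{e_m}\colon S^{U_m}\TO S^{U_m},
\]
where the factors are the collapse maps of~$\IR[T]$.
We have
\begin{equation}
\label{eq:ce}
gc_eg^{-1}=c_{ge}\qquad\text{and}\qquad c_{(e,0)}=c_e\sma\id.
\end{equation}
Moreover, \emph{the maps $c_{ne}$, $n\in N$, have pairwise disjoint supports.}
In fact, some coordinate~$e_i$ lies in~$T$.
Since $N$ acts freely on~$T$, the points $ne_i$ are distinct, and Construction~\ref{constr:c}\ref{i:disjoint} applies to the $i$-th smash factor.
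\end{construction}

\begin{construction}[Adams map]
\label{constr:adams}
Let $\X$ be any orthogonal $G$-spectrum.
Define
\begin{equation}
\label{eq:t}
\begin{aligned}
t_m\colon S^{U_m}\sma\bigl(E_{m+}\sma_N\X(W)\bigr)&\TO S^{U_m}\sma\X(W),\\
u\sma[e,x]&\longmapsto\sum_{n\in N}c_{ne}(u)\sma nx.
\end{aligned}
\end{equation}
The summands are continuous maps on $S^{U_m}\sma E_{m+}\sma\X(W)$ with disjoint supports, and replacing $(e,x)$ by $(n'e,n'x)$ with $n'\in N$ permutes them.
So $t_m$ is well defined and continuous.
It is $G$-equivariant, because $Ng=gN$ and \eqref{eq:ce} give
\[
\sum_{n\in N}c_{nge}(gu)\sma ngx
=\sum_{n\in N}c_{gne}(gu)\sma gnx
=g\sum_{n\in N}c_{ne}(u)\sma nx.
\]
The adjoint of $\sigma\circ t_m$ is therefore a $G$-map whose source has trivial $N$-action, and so it is a $G/N$-map
\[
A_m\colon E_{m+}\sma_N\X(W)\TO\bigl(\Omega^{U_m}\X(U_m\oplus W)\bigr)^N=Q^{U_m}(\X)^N(W).
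\]

Since $N$ acts trivially on $\Th(W,W')$, every point of this space induces an $N$-equivariant map $\X(W)\to\X(W')$, and such a map commutes with~\eqref{eq:t}.
As $\sigma$ is natural in~$W$, it follows that $A_m$ is a map of orthogonal $G/N$-spectra.
By the second equation in~\eqref{eq:ce} and the associativity of~$\sigma$, the square
\[
\begin{tikzcd}[column sep=large]
E_{m+}\sma_N\X\arrow{r}{A_m}\arrow{d}&Q^{U_m}(\X)^N\arrow{d}\\
(E_{m+1})_+\sma_N\X\arrow{r}{A_{m+1}}&Q^{U_{m+1}}(\X)^N
\end{tikzcd}
\]
commutes.
The \emph{Adams map} is the resulting map
\[
A\colon E_+\sma_N\X=\colim_m\,E_{m+}\sma_N\X\TO Q^{\CU}(\X)^N.
\]
\end{construction}

This is the map~\eqref{eq:formula}.
A map of orthogonal $G$-spectra commutes with $\sigma$ and with the action of~$N$, and hence with~$A$.
Part~\ref{i:natural} of Main Theorem~\ref{thm:main} follows.

\section{Proof of the Adams isomorphism}
\label{sec:proof}

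Let $K$ be a subgroup of~$G$ that contains~$N$.
We first compute the homotopy groups of the target of~$A$.

\begin{lemma}
\label{lem:target}
For every orthogonal $G$-spectrum~$\X$, adjunction gives an isomorphism
\[
\colim_m\pi_k^{K/N}\bigl(Q^{U_m}(\X)^N\bigr)\cong\pi_k^K(\X).
\]
If $\X$ is almost good, then the canonical map from the left-hand side to $\pi_k^{K/N}(Q^{\CU}(\X)^N)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $W$ run through a complete $G/N$-universe~$\CW$.
The left-hand side is
\[
\colim_{m,W}\,\bigl[S^{W+k},Q^{U_m}(\X)(W)\bigr]^K
\cong
\colim_{m,W}\,\bigl[S^{U_m}\sma S^{W+k},\X(U_m\oplus W)\bigr]^K.
\]
This is $\pi_k^K(\X)$, since the representations $U_m\oplus W$ are cofinal in the complete $K$-universe $\CU\oplus\CW$.
If $\X$ is almost good, the maps $Q^{U_m}(\X)(W)\to Q^{U_{m+1}}(\X)(W)$ are closed embeddings by Fact~\ref{facts:clemb}\ref{i:loops}.
By Fact~\ref{facts:clemb}\ref{i:compact} the colimit over~$m$ can then be moved inside the first bracket, which gives the second claim.
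\end{proof}

By Facts~\ref{facts:clemb}\ref{i:cofib} and~\ref{i:compact}, the homotopy groups of $E_+\sma_N\X$ are the colimit of those of the spectra $E_{m+}\sma_N\X$.
So for every~$\X$ the maps~$A_m$ and Lemma~\ref{lem:target} define a natural homomorphism
\begin{equation}
\label{eq:alpha}
\alpha_{\X}\colon\pi_k^{K/N}(E_+\sma_N\X)\TO\pi_k^K(\X),
\qquad
[f]\longmapsto\bigl[\sigma\circ t_m\circ(\id\sma f)\bigr],
\end{equation}
where $f\colon S^{W+k}\to E_{m+}\sma_N\X(W)$ is a $K$-map.
If $\X$ is almost good, Lemma~\ref{lem:target} identifies $\alpha_{\X}$ with $\pi_k^{K/N}(A)$.
Main Theorem~\ref{thm:main}\ref{i:iso} and Addendum~\ref{add:almost} are thus consequences of the following statement, which has no point-set hypothesis.

\begin{theorem}
\label{thm:alpha}
If $\X$ is $N$-free, then $\alpha_{\X}$ is an isomorphism for all $K$ and~$k$.
\end{theorem}

It suffices to treat the case $K=G$.
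Indeed, the isotropy groups of the $K$-set~$T$ are exactly the subgroups of~$K$ that meet~$N$ trivially, the restriction of~$\X$ to~$K$ is again $N$-free, and these data lead to the same formula~\eqref{eq:alpha}.
So let $K=G$ from now on.

We will use twice that the projection $E\times Z\to Z$ is a $G$-homotopy equivalence for every $G$-CW-complex~$Z$ with isotropy groups in~$\CF(N)$.
This follows from the equivariant Whitehead theorem.

\begin{keylemma}
\label{lem:key}
Let $B$ be a $G$-orbit in~$T$, let $\X$ be any orthogonal $G$-spectrum, and put $\Y=B_+\sma\X$.
Then $\alpha_{\Y}$ is an isomorphism.
\end{keylemma}

\begin{proof}
Since $B\subseteq T=E_1$, the diagonal is a section of $E\times B\to B$.
It induces a $G/N$-homotopy equivalence
\[
\Delta\colon\Y/N\TO E_+\sma_N\Y,\qquad[a,x]\longmapsto[a,a\sma x].
\]
Choose $b\in B$, and let $H$ be its stabilizer.
As $H\cap N=1$, we can identify $H$ with $HN/N$, the stabilizer in~$G/N$ of the point $Nb\in B/N$.

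The space $\Y(V)$ is a wedge indexed by~$B$.
Let $q\colon\Y(V)\to\X(V)$ be the projection onto the summand of~$b$.
The space $\Y(W)/N$ is a wedge indexed by~$B/N$.
Since $N$ acts freely on~$B$, the map $x\mapsto[b,x]$ identifies $\X(W)$ with the summand of~$Nb$, compatibly with the $H$-actions and the structure maps.
Let $\bar q\colon\Y(W)/N\to\X(W)$ be the projection onto this summand.
Explicitly, $\bar q[a,x]=nx$ if $na=b$ for some, necessarily unique, $n\in N$, and $\bar q[a,x]=*$ otherwise.

Consider the square
\[
\begin{tikzcd}[column sep=large]
\pi_k^{G/N}(E_+\sma_N\Y)\arrow{r}{\alpha_{\Y}}
&\pi_k^G(\Y)\arrow{d}{q_*}[swap]{\cong}\\
\pi_k^{G/N}(\Y/N)\arrow{u}{\Delta_*}[swap]{\cong}\arrow{r}{\bar q_*}[swap]{\cong}
&\pi_k^H(\X).
\end{tikzcd}
\]
The maps $q_*$ and~$\bar q_*$ are the bijections of Lemma~\ref{lem:wirth} for $\Gamma=G$ and $\Gamma=G/N$.
Both have target $\pi_k^H(\X)$ by Fact~\ref{facts:pi}\ref{i:classes}, because a complete universe for either group restricts to a complete universe for its subgroup~$H$.

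It remains to see that the square commutes.
By~\eqref{eq:t},
\begin{equation}
\label{eq:key}
(\id\sma q)\,t_1\bigl(u\sma\Delta[a,x]\bigr)
=\sum_{n\in N}c_{na}(u)\sma q(na\sma nx)
=c_b(u)\sma\bar q[a,x],
\end{equation}
since $q$ kills every term with $na\neq b$.
As $c_b$ is $H$-homotopic to the identity, we get
\[
q_*\alpha_{\Y}\Delta_*[f]
=\bigl[\sigma\circ(c_b\sma\bar qf)\bigr]
=\bigl[\sigma\circ(\id\sma\bar qf)\bigr]
=\bar q_*[f].
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Let $\CC$ be the class of orthogonal $G$-spectra~$\Y$ for which $\alpha_{\Y}$ is an isomorphism in all degrees.
It is closed under $G$-homotopy equivalence.
The functor $E_+\sma_N-$ preserves mapping cones and suspensions, and $\alpha$ commutes with suspension, because the map~$t_m$ for $\Y\sma S^1$ is $t_m\sma\id_{S^1}$.
So $\alpha$ is a map between the long exact sequences of Fact~\ref{facts:pi}\ref{i:les}.
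By the five lemma, if the source and the mapping cone of a map lie in~$\CC$, then so does its target.

Each $E_m$ is built from the empty set by attaching finitely many cells $B\times D^d$, with $B$ an orbit in~$T$.
If $Z'$ arises from~$Z$ by attaching such a cell, then the mapping cone of $Z_+\sma\X\to Z'_+\sma\X$ is $G$-homotopy equivalent to $B_+\sma(S^d\sma\X)$, which lies in~$\CC$ by Key Lemma~\ref{lem:key}.
By induction, $E_{m+}\sma\X$ lies in~$\CC$ for all~$m$.
By Facts~\ref{facts:clemb}\ref{i:cofib} and~\ref{i:compact}, the source and the target of~$\alpha$ commute with the colimit of these spectra.
Hence $E_+\sma\X$ lies in~$\CC$.

Finally, the projection $\pr\colon E_+\sma\X\to\X$ gives a commutative square
\[
\begin{tikzcd}[column sep=huge]
\pi_k^{G/N}\bigl(E_+\sma_N(E_+\sma\X)\bigr)\arrow{r}{\alpha_{E_+\sma\X}}[swap]{\cong}\arrow{d}
&\pi_k^G(E_+\sma\X)\arrow{d}{\pr_*}\\
\pi_k^{G/N}(E_+\sma_N\X)\arrow{r}{\alpha_{\X}}
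&\pi_k^G(\X).
\end{tikzcd}
\]
The left-hand map is an isomorphism because the projection $E\times E\to E$ is a $G$-homotopy equivalence, and the right-hand map is one because $\X$ is $N$-free.
So $\alpha_{\X}$ is an isomorphism.
\end{proof}

\end{document}
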